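\documentclass[11pt]{article}

\usepackage{enumerate,amsmath,amssymb}

\title{Iteration in extensive restriction categories:\\ completeness and finite axiomatizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\X}{\ensuremath{\mathbf X}}
\newcommand{\Par}{\ensuremath{\mathsf{Par}}}
\newcommand{\rst}[1]{\overline{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Exit}{\mathsf{exit}\;}
\newcommand{\Do}{\mathsf{do}\;}
\newcommand{\Test}{\mathsf{test}\;}
\newcommand{\dg}{^{\dagger}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}[theorem]{Remark}
\newtheorem{preexample}[theorem]{Example}
\newtheorem{prequestion}[theorem]{Question}
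\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{example}{\begin{preexample}\rm}{\end{preexample}}
\newenvironment{question}{\begin{prequestion}\rm}{\end{prequestion}}

\newcommand{\proof}{\noindent{\sc Proof:}\ }
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Extensive restriction categories describe partial maps and definition by cases; a trace on the coproduct adds iteration. We give axioms which prove all the equations between these operations that are true of partial functions.

If domains of definition have complements, the trace axioms alone are enough. As a consequence, partial functions under composition, domain complement, preferential union and while loops have a finitely based equational theory, unlike regular expressions and iteration theories. Without complements, the trace axioms together with the uniformity rule are enough, and no finite set of equations is. Both theories are decidable.
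\end{abstract}

\section{Introduction}

Partial functions can be composed, restricted to the domains of other partial functions, defined by cases, and iterated. Cockett and Lack gave an algebraic account of the first three operations. In a restriction category \cite{resti}, each map $f$ has an idempotent $\rst f$ which records where it is defined. In an extensive restriction category \cite{restiii}, each map into a sum also has a decision, which records the summand in which it lands, and maps between sums can be handled as matrices. Cockett and Lemay \cite{itegories} study the fourth operation in this setting, as a trace on the coproduct. The resulting language describes flowcharts which may run a subprogram, see how it ends, and then carry on from where they were.

Such axioms are meant to replace reasoning about partial functions by algebra, so one wants to know whether they prove every equation true of partial functions. A representation theorem cannot settle this, since first-order axioms have models in which a loop stops after a nonstandard number of steps. Four bodies of earlier work bear on the question.

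\begin{enumerate}[A.]
\item The equations of iteration by itself are those of the iteration theories of Bloom and \'Esik \cite{BE}. They follow from the trace axioms together with a uniformity rule \cite{SP}, or together with one identity for each finite group \cite{esik}, but from no finite set of equations \cite{BE-finite}. Regular expressions behave in the same way \cite{conway,kozen}. These languages cannot mention domains of definition.
\item For relations, Pratt \cite{pratt} obtained the identities of regular expressions from finitely many equations by adding residuals, and Hollenberg \cite{hollenberg} axiomatized domain complement relative to Kleene algebra. Both use unions, which take one outside the partial functions.
\item Deterministic dynamic logic has complete axiomatizations \cite{BHP,HR}. These use negation, and prove assertions about programs, not equations between them. Equations between while programs with a fixed stock of tests are axiomatized in \cite{gkat}, using an infinite family of uniqueness rules.
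\item Jackson and Stokes \cite{JS}, and Hirsch, Jackson and Mikul\'as \cite{HJM}, axiomatized algebras of partial functions with domain complement. Their results cover iteration for finite algebras. If intersection is also present, the equations true of iteration are not recursively enumerable \cite{GJ}.
\end{enumerate}

In view of A, one expects to need either a rule of inference or infinitely many equations. Our first result is that this is not so when domains have complements. We show in Section~\ref{sect:boolean} that \emph{any} trace on the coproduct then satisfies all the equations of partial functions. The reason is that a flowchart can look ahead to find the element of a finite group which the rest of a loop is going to accumulate, and this makes the group identities provable. We deduce in Section~\ref{sect:while} that three equations for iteration, added to those of Jackson and Stokes, form a basis for the equations of their one-sorted algebras.

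Many restriction categories, such as that of partial recursive functions, have no complements. There is then no map which picks out the points where a loop diverges, and termination has to be proved directly. In Section~\ref{sect:general} we show that the trace axioms with uniformity are complete in this case, and that no finite set of equations is. Section~\ref{sect:iteration} contains the definitions and the precise statements, and Section~\ref{sect:charts} the tools common to the two cases.

We do not treat equations which mention restriction products. For these no effective axiomatization exists: see Remark~\ref{rmk:products}.

\subsubsection*{Notation}
Composition is written from right to left. Maps out of a coproduct are written $\<f|g\>$ or $\<f_\kappa\>_\kappa$, and codiagonals $\nabla$. The injections of a binary coproduct are $\inl$ and $\inr$, and those of a general one are $\iota_\kappa$; associativity isomorphisms are suppressed. For restriction idempotents, $e\le e'$ means $ee'=e$. The category of sets and partial functions is \Par.

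\section{Partitions and iteration}
\label{sect:iteration}

\subsection{Partitions}

The axioms for a restriction are $f\rst f=f$, $\rst f\,\rst g=\rst g\,\rst f$, $\rst{g\rst f}=\rst g\,\rst f$, and $\rst gf=f\rst{gf}$; the last is called [R.4]. They imply $\rst{gf}=\rst{\rst gf}\le\rst f$. A \emph{restriction inverse} of $m$ is a map $m^*$ with $m^*m=\rst m$ and $mm^*=\rst{m^*}$.

A restriction category is \emph{extensive} if it has finite coproducts with total injections, a zero object with $\rst0=0$, and a decision $[f]:A\to\sum_\kappa A$ for each $f:A\to\sum_\kappa B_\kappa$. We need the following facts from \cite[Section~2]{restiii}. Injections and decisions have restriction inverses, and $\iota^*_\kappa$ is zero on the other summands. The map $f$ is determined by its \emph{components} $f_\kappa=\iota_\kappa^*f$. If $e_\kappa=\rst{f_\kappa}$, then
$$fe_\kappa=\iota_\kappa f_\kappa,\qquad [f]e_\kappa=\iota_\kappa e_\kappa,\qquad \iota^*_\kappa[f]=e_\kappa,\qquad \<e_\kappa\>_\kappa[f]=\nabla[f]=\rst{[f]}=\rst f .$$
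A family $(e_\kappa)$ which arises in this way will be called a \emph{partition} of $\rst f$.

\begin{lemma}\label{lemma:partition}
Let $(e_c)$ be a partition of $e:A\to A$.
\begin{enumerate}[(i)]
\item We have $e_c\le e$, and $e_ce_{c'}=0$ if $c\ne c'$.
\item Given $g_c:A\to B$, there is a unique $g$ with $ge=g$ and $ge_c=g_ce_c$ for all $c$. If $e_c\le\rst{g_c}$ for all $c$, then $\rst g=e$.
\item For $x:A'\to A$, the $\rst{e_cx}$ partition $\rst{ex}$. In particular the $e_ce'$ partition $ee'$, for any restriction idempotent $e'$.
\item Replacing each $e_c$ by a partition of it gives a partition of $e$. In particular, members equal to $0$ may be omitted.
\end{enumerate}
\end{lemma}

\proof
Let the partition come from $f$. For (i) we have $\rst{f_c}\le\rst f$ and $e_ce_{c'}=\iota^*_c[f]e_{c'}=\iota_c^*\iota_{c'}e_{c'}=0$. For (ii) take $g=\<g_c\>_c[f]$. It is unique because $ge=\<ge_c\>_c[f]$, and the last assertion follows from uniqueness, applied to $\rst g$ and $e$. For (iii) use $fx$. For (iv), regard the maps giving the partitions of the $e_c$ as maps into the sum of their codomains, and combine them by (ii). The result has restriction $e$, and by (i) and uniqueness it has the same components as the given maps.
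\endproof

The map $g$ in (ii) is said to be \emph{defined by cases}. By (iii), (iv) and [R.4], if $ex=x$ and $e_cx=0$ for all $c$ except $c_0$, then $e_{c_0}x=x$.

We call an extensive restriction category \emph{Boolean} (compare \cite{CM}) if each $f:A\to B$ is equipped with a map $f^\flat:A\to A+A$ such that
$$\nabla f^\flat=1\qquad\text{and}\qquad\inl^*f^\flat=\rst f .$$
Then $f^\flat$ is total, so it gives a partition $(\rst f,\neg f)$ of $1_A$, and it is defined by cases as $\inl$ on $\rst f$ and $\inr$ on $\neg f$. The lemma shows that $\neg f$, and hence $f^\flat$, is determined by $\rst f$.

\begin{example}
In \Par, the map $f^\flat$ tests whether $f$ is defined. More generally, the extensive restriction category $\mathcal D_{+1}$ which \cite{restiii} associates to a distributive category $\mathcal D$ is Boolean: for $f:A\to B+1$, follow $A\to A\times(B+1)\cong A\times B+A$ by the projections to $A$.
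\end{example}

\subsection{Iteration}

An \emph{iteration} assigns to each $f:Z\to Z+Y$ a map $f\dg:Z\to Y$, subject to the Conway axioms:
\begin{itemize}
\item[{\bf[I.1]}] $((1+g)f)\dg=gf\dg$ for $f:Z\to Z+Y$ and $g:Y\to Y'$;
\item[{\bf[I.2]}] $(\<g|\inr\>f)\dg=\<(\<f|\inr\>g)\dg|1\>f$ for $f:Z\to W+Y$ and $g:W\to Z+Y$;
\item[{\bf[I.3]}] $(\<\inl|1\>f)\dg=f^{\dagger\dagger}$ for $f:Z\to Z+(Z+Y)$.
\end{itemize}
This is the same thing as a trace on the coproduct; see \cite{itegories}. Two cases of [I.2] are the \emph{unfolding} and \emph{sliding} laws
$$f\dg=\<f\dg|1\>f,\qquad ((x+1)f)\dg=\<(fx)\dg|1\>f .$$
If $f$ factors through $\inl$, then $f\dg$ factors through the zero object by [I.1], so $f\dg=0$. We also use a case of the pairing identity, which follows from the Conway axioms \cite[Chapter~6]{BE}. Given $f:W\to W+V$, $g:Z\to Z+Y$ and $x:V\to Z+Y$, let $F=\<(1+x)f\,|\,\inr\,g\>:W+Z\to W+Z+Y$. Then
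\begin{equation}\label{eq:pairing}
F\dg=\big\<\,\<g\dg|1\>xf\dg\ \big|\ g\dg\,\big\>.
\end{equation}

The iteration is \emph{uniform} if $gm=(m+1)f$ implies $f\dg=g\dg m$. Only a special case of this will be needed. A \emph{renaming} is a map $\rho:\sum_{s\in S}A_{\phi s}\to\sum_{t\in T}A_t$ with $\rho\iota_s=\iota_{\phi s}$, for some function $\phi:S\to T$ between finite sets. The iteration is \emph{weakly uniform} if, for each renaming $\rho$ and restriction idempotent $e$,
\begin{itemize}
\item[{\bf[U]}] $f=fe=(e+1)f$ and $g\rho e=(\rho+1)f$ together imply $f\dg=g\dg\rho e$.
\end{itemize}
The usual iteration in \Par{} is uniform. So is the one it induces on partial recursive functions, and on continuous maps with open domains; these two categories are not Boolean.

\subsection{Terms and equations}

A \emph{signature} consists of sorts, and of generators $a:A\to B_1+\dots+B_n$ where $A$ and the $B_i$ are sorts and $n\ge0$. A \emph{type} is a finite sum of sorts. \emph{Terms} are built from generators, identities and injections by composition, copairing, decision and iteration; restrictions are present as $\nabla[f]$, and zero maps as $\inl\dg$. \emph{Boolean terms} may also use $\flat$. An equation \emph{holds} in a category if it is true under every interpretation of the sorts and generators.

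Decisions and complements can be computed one summand at a time. We may therefore apply $[-]$ and $\flat$ only to terms whose domain is a sort, with a decision having one branch for each sort in the codomain. Likewise we need only consider equations whose domain is a sort.

Our main results are:

\begin{theorem}\label{thm:boolean}
An equation between Boolean terms holds in \Par{} if and only if it holds in every Boolean extensive restriction category with an iteration. Whether it does so is decidable in exponential time.
\end{theorem}

\begin{theorem}\label{thm:general}
An equation between terms holds in \Par{} if and only if it holds in every extensive restriction category with a uniform iteration; weak uniformity suffices. No finite set of equations between terms can take the place of uniformity.
\end{theorem}

Extensivity is given by finitely many equations \cite[Section~3.1]{restiii}, so Theorem~\ref{thm:boolean} provides a finite equational basis. Each theorem also says that the corresponding free category on a signature embeds in \Par, since a disjoint union of counterexamples separates all its maps.

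\begin{remark}\label{rmk:products}
With restriction products, any flowchart schema in several variables can be written as a term, and this term equals $0$ in \Par{} just when the schema diverges under all interpretations. The set of such schemas is not recursively enumerable \cite{LPP}. Thus neither theorem extends to terms with products.
\end{remark}

\section{Charts and walks}
\label{sect:charts}

Throughout this section \X{} is an extensive restriction category with an iteration and an interpretation of the signature. We treat terms and Boolean terms together; for the latter, \X{} is Boolean.

\subsection{Charts}

A \emph{chart} is a finite set of states. Each state $q$ has a sort $A_q$ and a natural number called its \emph{rank}. Each rank $r$ has a type $Y_r$, whose summands are the \emph{exits} of that rank. The \emph{outcomes} of a state are the exits of its rank, and those of a generator are the summands of its codomain. In the Boolean case every state and generator has one further outcome $\bot$. Each state $q$ carries one of three instructions:
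\begin{itemize}
\item $\Exit j$, where $j$ is an exit of sort $A_q$;
\item $\Do a$, where $a:A_q\to\sum_iA_{q_i}$ is a generator and the $q_i$ are given states;
\item $\Test p$, where $p$ has sort $A_q$ and smaller rank, with a given state $q_i$ of sort $A_q$ for each outcome $i$ of $p$.
\end{itemize}
The exit $j$ and the states $q_i$ have the same rank as $q$.

We define $\sem q:A_q\to Y_r$ by induction on the rank $r$. Put $e_{(p,i)}=\rst{\sem p_i}$ and $e_{(a,i)}=\rst{a_i}$, and in the Boolean case $e_{(p,\bot)}=\neg\sem p$ and $e_{(a,\bot)}=\neg a$. For fixed $p$ or $a$ these form a partition: of $\rst{\sem p}$ or $\rst a$ in the first case, and of $1$ in the Boolean case. Let $Z_r$ be the sum of the $A_q$ of rank $r$, and define $h:Z_r\to Z_r+(Z_r+Y_r)$ on the three kinds of state by
$$h\iota_q=\inr\,\inr\,\iota_j,\qquad h\iota_q=\inr\,\inl\,\<\iota_{q_i}\>_i\,a,\qquad h\iota_qe_{(p,i)}=\inl\,\iota_{q_i}e_{(p,i)},$$
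the last being a definition by cases. Put $k=h\dg$ and $\sem q=k\dg\iota_q$. Thus $k$ carries out tests until it has applied one generator or reached an exit. By [I.3], we also have $\sem q=(\<\inl|1\>h)\dg\iota_q$. Unfolding gives, for the three kinds of state,
\begin{equation}\label{eq:step}
\begin{aligned}
k\iota_q&=\inr\,\iota_j, &\qquad \sem q&=\iota_j;\\
k\iota_qe_{(a,i)}&=\inl\,\iota_{q_i}a_i, & \sem qe_{(a,i)}&=\sem{q_i}a_i\quad(i\ne\bot);\\
k\iota_qe_{(p,i)}&=k\iota_{q_i}e_{(p,i)}, & \sem qe_{(p,i)}&=\sem{q_i}e_{(p,i)}.
\end{aligned}
\end{equation}
It also gives $\rst{\sem q}\le\rst a$ for $\Do a$, and, in the non-Boolean case, $\rst{\sem q}\le\rst{\sem p}$ for $\Test p$.

\begin{lemma}\label{lemma:chart}
From two terms $A\to Y$ one can construct a chart, of polynomial size, with two states of the same rank which denote these terms in every \X.
\end{lemma}

\proof
This is the usual passage from programs to flowcharts. By the normal form theorem for the Conway axioms \cite[Chapter~6]{BE}, a term built from atomic maps using injections, composition, copairing and iteration equals some $g\dg\iota_q$, where on each summand $g$ is either an injection or an atomic map followed by a renaming. Take as atomic maps the generators and the outermost subterms $[f]$ and $f^\flat$, and put the two normal forms side by side using~\eqref{eq:pairing}. The terms $f$ are dealt with by induction, at lower ranks, and both $[f]$ and $f^\flat$ then become tests. An unconditional jump is a test of a state which exits at once. In the Boolean case, the branch $\bot$ of $[f]$ leads to a state which jumps to itself, and so denotes $0$.
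\endproof

A \emph{tree} is a rooted tree, possibly infinite, with a sort at each node. For each generator $a$ out of the sort of a node, that node has at most one $a$-child; this child carries a tag $i$, and has the $i$-th sort in the codomain of $a$. A tree is an interpretation in \Par, in which a sort denotes its set of nodes. There $\sem q$ is computed by a \emph{run}, which moves to a child at each $\mathsf{do}$. At $\Test p$ it finds the outcome of $p$ at the current node, and resumes from that node. Runs start at the root unless we say otherwise.

\subsection{Walks}

We compare states by means of auxiliary loops. A \emph{walk} has a finite set of \emph{positions} $s$, each with a sort $A_s$, a restriction idempotent $e_s$, and a partition $(e_c)$ of $e_s$ whose indices are the \emph{cases} at $s$. A case is either \emph{final}, or \emph{moves along} a component $a_i$ of a generator to a position $s'$. In the latter situation we require
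$$e_c\le\rst{a_i}\qquad\text{and}\qquad e_{s'}a_ie_c=a_ie_c .$$
Let $W=\sum_sA_s$, and let $V$ have a summand $A_s$ for each final case at $s$. The \emph{body} $b:W\to W+V$ is defined by cases: $b\iota_se_c$ is $\inr\,\iota_ce_c$ if $c$ is final, and $\inl\,\iota_{s'}a_ie_c$ otherwise.

Write $e_W=\sum_se_s$, and $e_V=\sum_ce_c$ with $c$ final. Then $\rst b=e_W$ and $b=(e_W+e_V)b$. Hence $\rst{b\dg}\le e_W$ and $b\dg=e_Vb\dg$, so that
\begin{equation}\label{eq:post}
\rst{tb\dg}=\rst{b\dg}\quad\text{whenever}\quad\rst t=e_V .
\end{equation}
The walk \emph{follows} a family of states $q_s$, all of one rank $r$, if $k\iota_{q_s}e_c=\inl\,\iota_{q_{s'}}a_ie_c$ for each case which is not final.

\begin{lemma}\label{lemma:follow}
Let the iteration be weakly uniform. If a walk follows the $q_s$, then $\sem{q_s}e_s=tb\dg\iota_s$, where $t\iota_c=\sem{q_s}e_c$ for each final case $c$ at $s$.
\end{lemma}

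\proof
Define $x:V\to Z_r+Y_r$ by $x\iota_c=k\iota_{q_s}e_c$, so that $\<k\dg|1\>x=t$. Let $F=\<(1+x)b\,|\,\inr\,k\>$. Let $\rho:W+Z_r\to Z_r$ be the renaming which sends $s$ to $q_s$ and fixes the states. Then $k\rho(e_W+1)=(\rho+1)F$: this holds on $Z_r$ and on the final cases by construction, and on the other cases by hypothesis. So [U] gives $F\dg\iota_s=\sem{q_s}e_s$, while \eqref{eq:pairing} gives $F\dg\iota_s=tb\dg\iota_s$.
\endproof

\section{The Boolean case}
\label{sect:boolean}

In this section \X{} is Boolean, and we assume nothing about its iteration beyond [I.1]--[I.3].

\subsection{Weak uniformity is automatic}

\begin{lemma}\label{lemma:invariant}
\begin{enumerate}[(i)]
\item If $e$ is a restriction idempotent and $ge=(e+1)ge$, then $g\dg e=(ge)\dg$.
\item If $m$ has a restriction inverse, $f=f\rst m=(\rst m+1)f$, and $gm=(m+1)f$, then $g\dg m=f\dg$.
\end{enumerate}
\end{lemma}

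\proof
(i) Let $g:Z\to Z+Y$, and regard $H=(e^\flat+1)g$ as a map $Z\to Z+(Z+Y)$. Then $g\dg=H^{\dagger\dagger}$ by [I.3]. Since $H=(e+1)H$, sliding gives $H\dg=\<(He)\dg|1\>H$, and so $H\dg e=(He)\dg$. The hypothesis and $e^\flat e=\inl\,e$ give $He=(1+\inr)ge$, whence $H\dg e=\inr(ge)\dg$. Therefore $g\dg e=\<g\dg|1\>H\dg e=(ge)\dg$.

(ii) The restriction idempotent $e=mm^*$ has $ge=(m+1)fm^*$, so (i) applies. By sliding,
$$g\dg mm^*=((m+1)fm^*)\dg=\<(fm^*m)\dg|1\>fm^*=f\dg m^*.$$
Now compose with $m$.
\endproof

Let a finite set $\Lambda$ act on a finite set $S$, by an arbitrary function $(s,\lambda)\mapsto s\lambda$. Given $g:Z\to\sum_\Lambda Z+Y$, we may either forget the letter $\lambda$, or use it to update an element of $S$. This gives the two loops
$$\underline g=(\nabla+1)g:Z\to Z+Y,\qquad g_S:\textstyle\sum_SZ\to\sum_SZ+Y,\quad g_S\iota_s=(\<\iota_{s\lambda}\>_\lambda+1)g .$$
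The \emph{automaton identity} says that they have the same effect:
\begin{equation}\label{eq:automaton}
g_S\dg\,\iota_s=\underline g\dg\quad\text{for all }s\in S .
\end{equation}

\begin{proposition}\label{prop:group}
The identity \eqref{eq:automaton} holds when $S=\Lambda$ is a finite group acting on itself by right multiplication.
\end{proposition}

\proof
Consider the loop $F:\sum_SZ\to\sum_SZ+\sum_SY$ with $F\iota_s=(\<\iota_{s\lambda}\>_\lambda+\iota_s)g$, which reports the group element when it exits. By [I.1], $g_S\dg=\nabla F\dg$. Let $\tau_t$ permute summands by $s\mapsto ts$. Then $F\tau_t=(\tau_t+\tau_t)F$, so $F\dg\tau_t=\tau_tF\dg$ by [I.1] and Lemma~\ref{lemma:invariant}(ii). Put $x=F\dg\iota_\epsilon$, where $\epsilon$ is the unit of the group. We have
$$F\dg\iota_s=\tau_sx\qquad\text{and}\qquad g_S\dg\iota_s=\nabla x ,$$
and must prove that $\underline g\dg=\nabla x$.

Let $(e_t)$ be the partition of $e=\rst x$ given by $x$. Let $g_\lambda$ and $g_Y$ be the components of $g$, with restrictions $c_\lambda$ and $c_Y$. Unfolding $x$ gives $e\le\rst g$, $xc_\lambda=\tau_\lambda xg_\lambda$ and $xc_Y=\iota_\epsilon g_Y$. Take restrictions of these maps and of their components, and use [R.4], to obtain
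$$g_\lambda e=eg_\lambda,\qquad g_\lambda e_t=e_{\lambda^{-1}t}\,g_\lambda,\qquad c_Y\le e .$$
In particular $eg_\lambda(\neg e)=0$ and $c_Y(\neg e)=0$. Thus $\underline g(\neg e)$ factors through $\inl\,(\neg e)$, and Lemma~\ref{lemma:invariant}(i) gives $\underline g\dg(\neg e)=0$. The same lemma applies to $e$, so
$$\underline g\dg=\underline g\dg e=(\underline ge)\dg .$$

Define $m:Z\to\sum_SZ$ by cases, with $me_t=\iota_{t^{-1}}e_t$. It selects the group element from which $F$ will arrive at $\epsilon$. Being a decision followed by a permutation, it has a restriction inverse, and $\rst m=\nabla m=e$. We claim that $g_Sm=(m+1)\underline ge$, and check this on the partition of $e$ by the $e_tc_\lambda$ and the $e_tc_Y$. On $e_tc_Y$ both sides are $\inr\,g_Ye_t$. On $e_tc_\lambda$ the left side is $\inl\,\iota_{t^{-1}\lambda}g_\lambda e_t$, and the right side is
$$\inl\,mg_\lambda e_t=\inl\,me_{\lambda^{-1}t}\,g_\lambda=\inl\,\iota_{t^{-1}\lambda}\,e_{\lambda^{-1}t}\,g_\lambda=\inl\,\iota_{t^{-1}\lambda}\,g_\lambda e_t .$$
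Lemma~\ref{lemma:invariant}(ii) now gives $(\underline ge)\dg=g_S\dg m=\nabla x\nabla m=\nabla x$.
\endproof

\'Esik \cite{esik} proved that a one-sorted theory satisfying the Conway axioms, and \eqref{eq:automaton} for all finite groups, satisfies all the identities of iteration theories. These include \eqref{eq:automaton} for every action. Fix $Z$ and $Y$, and apply this to the theory whose maps $n\to n'$ are the maps $\sum_nZ\to\sum_{n'}Z+Y$ of \X, with the evident composition and iteration. We conclude that \eqref{eq:automaton} always holds in \X.

\begin{proposition}\label{prop:automatic}
Every iteration on a Boolean extensive restriction category is weakly uniform.
\end{proposition}

\proof
Let $\rho:W=\sum_SA_{\phi s}\to Z$, $e$, $f$ and $g$ be as in [U]. For each $s$, the map $u_s=\inl^*f\iota_s\iota^*_{\phi s}:Z\to W$ together with $\neg u_s$ gives a partition of $1_Z$ indexed by $S\cup\{\bot\}$. The common refinement $(c_\lambda)$ of these partitions is indexed by the set $\Lambda$ of functions $S\to S\cup\{\bot\}$. Let $s\lambda$ be $\lambda(s)$ if this is not $\bot$, and $s$ otherwise. Define $g':Z\to\sum_\Lambda Z+Y$ by $g'c_\lambda=(\iota_\lambda+1)gc_\lambda$, and put $G=g'_S$. Then $\underline{g'}=g$, so $(\nabla+1)G=g\nabla$, and $G\dg=g\dg\nabla$ by \eqref{eq:automaton}.

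The map $m=(\sum_s\iota_{\phi s})e:W\to\sum_SZ$ has a restriction inverse, with $\rst m=e$ and $\nabla m=\rho e$. We claim that $Gm=(m+1)f$. Both sides have restriction $\rst f$, so we compare them on the partition given by $f\iota_s$, for each $s$. If $y$ is the component of $f\iota_s$ in the summand $s'$ of $W$, then $g\iota_{\phi s}\rst y=\inl\,\iota_{\phi s'}y$, and $c_\lambda\iota_{\phi s}\rst y=0$ unless $\lambda(s)=s'$. So on $\rst y$ both sides are $\inl\,\iota_{s'}\iota_{\phi s'}y$. If $y$ is the component in $Y$, then on $\rst y$ both sides are $\inr\,y$. By Lemma~\ref{lemma:invariant}(ii), $f\dg=G\dg m=g\dg\rho e$.
\endproof

\subsection{Completeness}

The argument now adapts those of \cite{KP,BHP} for dynamic logic. Fix a chart. An \emph{atom} $\alpha$ of sort $A$ assigns an outcome to each state of sort $A$, and to each generator out of $A$ which occurs in the chart. It is \emph{coherent} if $\alpha(q)=j$ when $q$ is $\Exit j$; $\alpha(q)=\alpha(q_{\alpha(p)})$ when $q$ is $\Test p$; and $\alpha(q)=\bot$ when $q$ is $\Do a$ and $\alpha(a)=\bot$. Write $\alpha\to_a\beta$ if $\alpha(a)=i\ne\bot$, the sort of $\beta$ is the codomain of $a_i$, and $\beta(q_i)=\alpha(q)$ whenever $q$ is $\Do a$.

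A set $G$ of coherent atoms determines a graph, whose vertices are the pairs $(\alpha,q)$ of the same sort with $\alpha\in G$. If $q$ is $\Test p$ there is an edge to $(\alpha,q_{\alpha(p)})$. If $q$ is $\Do a$ there is an edge to $(\beta,q_{\alpha(a)})$ for each $\beta\in G$ with $\alpha\to_a\beta$. The outcome $\alpha(q)$ is constant along edges. We say that $G$ is \emph{good} if from every vertex with $\alpha(q)\ne\bot$ there is a path to an exit state. A union of good sets is good.

In \X, let $e_\alpha$ be the product of the $e_{(q,\alpha(q))}$ and the $e_{(a,\alpha(a))}$. The $e_\alpha$ of any one sort partition $1$.

\begin{lemma}\label{lemma:good}
The set $G_{\X}=\{\alpha:e_\alpha\ne0\}$ is good. If $\alpha(a)=i$ and $e_\beta a_ie_\alpha\ne0$, then $\alpha\to_a\beta$.
\end{lemma}

\proof
If $x\ne0$ and $e_\alpha x=x$, then $\alpha(q)$ can be read off from $\sem qx$: it is $\bot$ if this map is $0$, and otherwise is the index of its only nonzero component. Taking $x=e_\alpha$, we see from \eqref{eq:step} that the atoms in $G_{\X}$ are coherent. If $x=e_\beta a_ie_\alpha\ne0$, then $a_i\rst x=x$, so $\sem q\rst x=\sem{q_i}x$ whenever $q$ is $\Do a$; hence $\alpha\to_a\beta$. As $\beta$ varies, the idempotents $\rst{e_\beta a_ie_\alpha}$ partition $e_\alpha$.

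Let $S$ be the set of vertices of rank $r$ from which no exit state can be reached. Define a loop $f$ on $\sum_{(\alpha,q)\in S}A_q$ as follows. At a test, it goes to the next vertex by $e_\alpha$. At $\Do a$ it is zero if $\alpha(a)=\bot$; otherwise it goes to $(\beta,q_i)$ by $e_\beta a_ie_\alpha$, by cases over those $\beta$ for which this map is nonzero. Then $f$ factors through $\inl$, so $f\dg=0$. Apply [U] to $f$ and $\<\inl|1\>h$, with the idempotent $\sum e_\alpha$ and the renaming $(\alpha,q)\mapsto q$. This gives $\sem qe_\alpha=0$, and so $\alpha(q)=\bot$, for all $(\alpha,q)\in S$.
\endproof

\begin{lemma}\label{lemma:tree}
Every path $\alpha_0\to_{a_1}\dots\to_{a_n}\alpha_n$ in a good set $G$ extends to a tree, labelled by atoms and with root $\alpha_0$, in which each label gives the true outcomes of all states at its node.
\end{lemma}

\proof
We enlarge the path in stages, keeping every edge of the form $\alpha\to_a\beta$ in $G$, with tag $\alpha(a)$. The \emph{dictated run} from a node is like a run, but takes the outcomes of tests from the labels; it traces a path in the graph of $G$.

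Consider a node labelled $\alpha$ in the current finite tree, and a state $q$ with $\alpha(q)\ne\bot$. Since $G$ is good, the dictated run of $q$ cannot cycle through tests. So it reaches either an exit, or an instruction $\Do a$ at a node with no $a$-child. In the second case, attach there a new branch along a path to an exit state. Arrange the stages so that every such pair of a node and a state is eventually treated.

In the limit tree, the dictated run of $q$ from a node labelled $\alpha$ ends at $\Exit j$ if $\alpha(q)=j$, and never exits if $\alpha(q)=\bot$. By induction on rank, the dictated runs are the true ones.
\endproof

\noindent{\sc Proof of Theorem~\ref{thm:boolean}:}
Let $q_0$ and $q'_0$ be the states given by Lemma~\ref{lemma:chart}, and let $G$ be good. If $\alpha\in G$ and $\alpha(q)\ne\bot$, then following tests from $(\alpha,q)$ leads to a state $q^\alpha$ which is not a test. Say that $q_0$ and $q_0'$ \emph{agree on} $G$ if the following two conditions hold. First, $\alpha(q_0)=\alpha(q'_0)$ for all $\alpha\in G$ of their sort. Second, at every \emph{reachable} triple $(\alpha,q,q')$, the states $q^\alpha$ and ${q'}^\alpha$ are both exits or both apply the same generator. Here $(\alpha,q_0,q_0')$ is reachable if $\alpha(q_0)\ne\bot$; and if at a reachable triple both states apply $a$, with $\alpha(a)=i$ and $\alpha\to_a\beta\in G$, then $(\beta,(q^\alpha)_i,({q'}^\alpha)_i)$ is reachable.

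Suppose that they do not agree on the largest good set. Then Lemma~\ref{lemma:tree} gives a tree in which their runs have different outcomes or end at different nodes, so the equation fails in \Par.

Suppose that they do agree on it. Then they agree on $G_{\X}$. Form the walk whose positions are the reachable triples for $G_{\X}$, with $e_s=e_\alpha$. If both states exit, there is a single case, which is final; the two exits are the same, because $\alpha(q)=\alpha(q')$. If both apply $a$, the cases are the nonzero $\rst{e_\beta a_ie_\alpha}$, and they move along $a_i$ to the corresponding triples. By \eqref{eq:step} this walk follows both the states $q$ and the states $q'$, with the same map $t$. Lemma~\ref{lemma:follow} applies by Proposition~\ref{prop:automatic}, and gives $\sem{q_0}e_\alpha=\sem{q_0'}e_\alpha$ when $\alpha(q_0)\ne\bot$. For the other atoms both sides are $0$. Hence $\sem{q_0}=\sem{q'_0}$ in \X.

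This proves the equivalence. There are exponentially many atoms. The largest good set is found by repeatedly deleting offending atoms, and agreement is then a reachability problem in a graph of exponential size.
\endproof

\subsection{While programs}
\label{sect:while}

Consider partial functions on a single set. Besides composition and $\neg$, they have a \emph{preferential union} $f\sqcup g$, which is $f$ where that is defined and $g$ elsewhere. They also have a \emph{maximal iterate} $f\up$, which applies $f$ until it is no longer defined. For a restriction idempotent $e$, the program ``while $e$ do $f$'' is $(\neg e)(fe)\up$.

Jackson and Stokes \cite{JS} gave a finite set of equations in composition, $\neg$ and $\sqcup$ whose models are, up to isomorphism, exactly the algebras of partial functions.

\begin{theorem}
The equations true of partial functions under composition, $\neg$, $\sqcup$ and $\uparrow$ all follow from those of Jackson and Stokes together with
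\begin{itemize}
\item[{\bf[W.1]}] $f\up=\neg f\sqcup f\up f$;
\item[{\bf[W.2]}] $(\neg g)f(gf)\up=(\neg g)(fg)\up f$;
\item[{\bf[W.3]}] $(f\sqcup g)\up=(\neg g)f\up(gf\up)\up$.
\end{itemize}
\end{theorem}

\proof
The three equations are true of partial functions: in [W.2], both sides apply $f$ and $g$ alternately and succeed when $g$ is the one to fail, while [W.3] groups the steps of a loop into blocks ending in $g$.

Let $M$ be a model of the axioms. Represent it, forgetting $\uparrow$, by partial functions on a set $X$. Let \X{} have the natural numbers as objects, and as maps $n\to n'$ the partial functions $n\times X\to n'\times X$ whose matrix entries lie in $M$. This subcategory of \Par{} is closed under copairing, decisions and $\flat$, so is Boolean and extensive.

A map $1\to1+n$ is a pair $(f,x)$, with $f\in M$ and $x=x(\neg f):1\to n$. Put $(f,x)\dg=xf\up$. An operator on maps with domain $1$ extends to an iteration provided that it satisfies [I.1]--[I.3] with $Z=W=1$ \cite[Chapter~6]{BE}; compare the matrix construction of \cite{itegories}. Here [I.1] is trivial. For maps $f$, $g$ and $x$ with disjoint domains, [I.3] reads $x(f\sqcup g)\up=xf\up(gf\up)\up$, and follows from [W.3]. For pairs $(f,x)$ and $(g,y)$, [I.2] reads
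$$x(gf)\up\sqcup yf(gf)\up=x\sqcup xg(fg)\up f\sqcup y(fg)\up f .$$
The terms in $y$ are equal by [W.2]. For the others, [W.1] gives $x(gf)\up=x\sqcup x(gf)\up gf$, and $x(gf)\up g=xg(fg)\up$ by [W.2] with $f$ and $g$ exchanged.

Taking $g=f$ in [W.3] shows that $f\up=(\neg f)f\up$. So the operations of $M$ are given in \X{} by the Boolean terms
$$\neg f=\<0|1\>f^\flat,\qquad f\sqcup g=\<f|g\>f^\flat,\qquad f\up=((f+1)f^\flat)\dg ,$$
as they are in \Par. By Theorem~\ref{thm:boolean}, any equation true of partial functions holds in $M$.
\endproof

\section{The general case}
\label{sect:general}

We now drop complements, and with them the outcome $\bot$. Fix a chart, and let \X{} have a weakly uniform iteration.

\subsection{Resolutions}

A \emph{claim} is a pair $(q,j)$ or $(a,i)$, consisting of a state or a generator together with one of its outcomes. For a set $\Delta$ of claims of a specified sort, $e_\Delta$ is the product of the corresponding idempotents. A tree \emph{satisfies} $\Delta$ if these claims are true at its root. The letters $\Gamma$ and $\Theta$ will denote sets of claims about states only.

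Starting from $\Delta=\Gamma$, apply the following branching steps, in some fixed order, for as long as possible. Let $(q,j)\in\Delta$.
\begin{itemize}
\item If $q$ is $\Do a$ and $\Delta$ has no claim about $a$, branch over $i$, adding $(a,i)$.
\item If $q$ is $\Test p$, and for no $i$ are both $(p,i)$ and $(q_i,j)$ in $\Delta$, branch over $i$, adding both.
\end{itemize}
Each step enlarges $\Delta$, so this stops. Discard a resulting set if it claims two outcomes for the same state or generator, or claims $(q,j)$ where $q$ is an exit other than $j$. In the remaining sets each claim $(q,j)$ about a test has a unique \emph{successor} $(q_i,j)$, determined by $(p,i)\in\Delta$. Discard those in which successors form a cycle. The sets which are left are the \emph{resolutions} of $\Gamma$. They do not depend on \X. If $\Gamma\subseteq\Theta$, then any resolution of $\Theta$ contains a resolution of $\Gamma$, obtained by choosing the branches which it prescribes.

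\begin{lemma}\label{lemma:resolve}
The $e_\Delta$, for $\Delta$ a resolution of $\Gamma$, partition $e_\Gamma$. In particular, a tree which satisfies $\Gamma$ satisfies exactly one resolution.
\end{lemma}

\proof
At a branching step we have $e_\Delta\le\rst a$ or $e_\Delta\le\rst{\sem p}$, and in the second case $e_{(q,j)}e_{(p,i)}=e_{(q_i,j)}e_{(p,i)}$ by \eqref{eq:step}. So each step partitions $e_\Delta$, and it remains to see that $e_\Delta=0$ for the discarded sets. This is clear except for a cycle of successors. Form the loop with one summand for each state on the cycle, which passes to the next by $e_\Delta$ and never exits. Comparing it with $h$ by [U] gives $k\iota_qe_\Delta=0$ for $(q,j)$ on the cycle. Thus $\sem qe_\Delta=0$, while $e_\Delta\le\rst{\sem q}$.
\endproof

In a resolution $\Delta$, following successors from $(q,j)$ leads to a claim $(\hat q,j)$ where $\hat q$ is either $\Exit j$ or some $\Do a$. In the second case there is a unique $(a,i)\in\Delta$, and we say that $(q,j)$ \emph{moves along} $a$ to $(\hat q_i,j)$. Let $\Delta_a$ be the set of claims so obtained.

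\begin{lemma}\label{lemma:move}
Let $\Delta$ be a resolution.
\begin{enumerate}[(i)]
\item If $(q,j)$ moves along $a$ to $(q',j)$, then $k\iota_qe_\Delta=\inl\,\iota_{q'}a_ie_\Delta$. If it leads to an exit, then $\sem qe_\Delta=\iota_je_\Delta$.
\item If $(a,i)\in\Delta$, then $e_{\Delta_a}a_ie_\Delta=a_ie_\Delta$.
\item A tree satisfies $\Delta$ if and only if, for each $(a,i)\in\Delta$, the root has an $a$-child with tag $i$ whose subtree satisfies $\Delta_a$.
\end{enumerate}
\end{lemma}

\proof
Part (i) follows from \eqref{eq:step}. If $q$ is $\Do a$, then \eqref{eq:step} and [R.4] give $e_{(q_i,j)}a_i=a_ie_{(q,j)}$, which proves (ii). In (iii), ``only if'' is (ii) read in \Par. Conversely, the condition makes the claims about generators, exits and $\mathsf{do}$ states true. Those about tests follow by induction on rank and, within a rank, backwards along the chains of successors.
\endproof

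\subsection{Guided walks}

A walk is \emph{guided} if each position has a set $\Gamma_s$ with $e_s\le e_{\Gamma_s}$, subject to the following condition. Whenever a case $c$ moves from $s$ to $s'$ along $a_i$, there is a resolution $\Delta$ of $\Gamma_s$ with
$$e_c\le e_\Delta,\qquad (a,i)\in\Delta,\qquad \Gamma_{s'}=\Delta_a .$$
Informally, the walk goes only where some run which is known to terminate also goes. The next result takes the place of induction.

\begin{proposition}\label{prop:guided}
The body of a guided walk satisfies $\rst{b\dg}=e_W$.
\end{proposition}

\proof
The \emph{weight} of $s$ is $(r,n)$, where $r$ is the largest rank in $\Gamma_s$ and $n$ is the number of claims of that rank. Order weights lexicographically, with the empty set given the least weight. Since tests call only lower ranks, every claim in $\Delta_a$ has rank at most $r$, and those of rank $r$ come from claims of rank $r$ in $\Gamma_s$ by moving along $a$. So no move increases the weight. If a move preserves it, then every claim of rank $r$ in $\Gamma_s$ moves along $a$.

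Suppose first that all positions have the same weight. If the $\Gamma_s$ are empty then all cases are final, and the result follows by unfolding. Otherwise form a walk, with body $b'$, whose positions are the pairs $(s,\gamma)$ with $\gamma\in\Gamma_s$ of rank $r$. It has the same cases as before, and $\gamma$ is moved along with $s$. By Lemma~\ref{lemma:move}(i), it follows the states $q$ of the claims $\gamma$. As $e_s\le\rst{\sem q}$, Lemma~\ref{lemma:follow} gives
$$e_s=\rst{\sem qe_s}\le\rst{{b'}\dg\iota_{(s,\gamma)}} .$$
Forgetting $\gamma$ gives renamings $\rho$ of positions and $\sigma$ of final cases. By [U] and [I.1], $\sigma{b'}\dg\iota_{(s,\gamma)}=b\dg\iota_se_s$. Since $\sigma$ is total, $e_s\le\rst{b\dg\iota_s}$.

In general we use induction on the number of weights. The positions which are not of the greatest weight form a guided walk, to which the inductive hypothesis applies. Those of the greatest weight form a guided walk, with body $b_1$, when the cases which leave them are declared final. By \eqref{eq:pairing}, $b\dg$ is given on the former positions by the smaller walk, and on the latter by $tb_1\dg$. Here $t\iota_c$ is $\iota_ce_c$ if $c$ was already final, and $b\dg\iota_{s'}a_ie_c$ otherwise. In either case $\rst{t\iota_c}=e_c$, so \eqref{eq:post} and the previous paragraph complete the proof.
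\endproof

\subsection{Completeness}

We transfer three kinds of fact from trees to \X: that claims are contradictory, that they force a run to terminate, and that they force two runs to agree.

\begin{proposition}\label{prop:empty}
If no tree satisfies $\Gamma$, then $e_\Gamma=0$.
\end{proposition}

\proof
Take the unsatisfiable sets $\Gamma$ as positions, with $e_s=e_\Gamma$, and their resolutions as cases. Each such resolution $\Delta$ is unsatisfiable, so by Lemma~\ref{lemma:move}(iii) some $\Delta_a$ is unsatisfiable; let the case move there. This is a guided walk with no final case. Hence $b\dg=0$, and $e_W=0$ by Proposition~\ref{prop:guided}.
\endproof

By Lemma~\ref{lemma:move}(ii) and (iii), it follows that $e_\Delta=0$ for every unsatisfiable resolution. Thus the \emph{satisfiable} resolutions of any $\Gamma$ partition $e_\Gamma$.

A \emph{pruning} of a tree is obtained by deleting some of its proper subtrees. A run which terminates in a pruning is also the run in the whole tree. In particular, claims true in a pruning are true in the tree.

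\begin{proposition}\label{prop:halt}
If $q$ terminates in every tree satisfying $\Gamma$, then $e_\Gamma\le\rst{\sem q}$.
\end{proposition}

\proof
We use induction on the rank $r$ of $q$, and construct a walk. Its positions are the triples $s=(\Gamma,\Theta,q)$, with $\Gamma\subseteq\Theta$ and $q$ of rank $r$, which have the following property:
\begin{itemize}
\item[$(*)$] if a tree satisfies $\Theta$, then every pruning of it which satisfies $\Gamma$ also satisfies $\Theta$, and $q$ terminates in that pruning.
\end{itemize}
Put $e_s=e_\Theta$ and $\Gamma_s=\Gamma$. The hypothesis says that $(\Gamma,\Gamma,q)$ is a position.

To obtain the cases at $s$, we first carry out the tests of $q$. Start with $(\Theta',q')=(\Theta,q)$. We maintain that in every tree satisfying $\Theta'$, the run of $q$ reaches $q'$ at the root. If $\Theta'$ is unsatisfiable, discard it, by Proposition~\ref{prop:empty}. Otherwise, if $q'$ is $\Test p$, then $p$ terminates in every tree satisfying $\Theta'$, so $e_{\Theta'}\le\rst{\sem p}$ by induction. We may therefore branch over $i$, passing to $(\Theta'\cup\{(p,i)\},q'_i)$. This stops, because a terminating run does not repeat a state at a node. Finally, split each $\Theta'$ into its satisfiable resolutions $\Delta'$. These are the cases, with $e_c=e_{\Delta'}$. They partition $e_\Theta$, and $k\iota_qe_c=k\iota_{q'}e_c$.

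If $q'$ is an exit, the case is final, and $\rst{\sem qe_c}=e_c$. Suppose that $q'$ is $\Do a$. Choose a resolution $\Delta\subseteq\Delta'$ of $\Gamma$, and a tree $T_0$ satisfying $\Delta'$.

We claim that $\Delta$ contains some $(a,i)$. If not, delete the $a$-child of the root of $T_0$, if there is one. The result satisfies $\Delta$ by Lemma~\ref{lemma:move}(iii), so $q$ terminates in it by $(*)$. This run is also the run in $T_0$, so it reaches $q'$ at the root and needs the deleted child, a contradiction.

Let the case move along $a_i$ to $(\Delta_a,\Delta'_a,q'_i)$. We must check $(*)$ for this triple. Let $U$ satisfy $\Delta'_a$, and let $U'$ be a pruning of $U$ which satisfies $\Delta_a$. Replace the $a$-subtree of $T_0$ by $U$ and by $U'$, obtaining trees $T$ and $T'$. By Lemma~\ref{lemma:move}(iii), $T$ satisfies $\Delta'$ and its pruning $T'$ satisfies $\Delta$. By $(*)$, $T'$ satisfies $\Theta$ and $q$ terminates in $T'$. The run is the same as in $T$, so $T'$ satisfies $\Theta'$. The resolution of $\Theta'$ which $T'$ satisfies is also satisfied by $T$, and so is $\Delta'$. Hence $U'$ satisfies $\Delta'_a$, and $q_i'$ terminates in $U'$, as required.

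By Lemma~\ref{lemma:move}(ii) we have defined a walk. It is guided by the sets $\Gamma$, and follows the states $q$. Lemma~\ref{lemma:follow}, equation~\eqref{eq:post} and Proposition~\ref{prop:guided} now give $\rst{\sem qe_s}=\rst{b\dg\iota_s}=e_s$.
\endproof

\begin{proposition}\label{prop:agree}
Let $q$ and $q'$ have the same rank, and let $\Gamma$ contain $(q,j)$ and $(q',j)$. If their runs end at the same node in every tree satisfying $\Gamma$, then $\sem qe_\Gamma=\sem{q'}e_\Gamma$.
\end{proposition}

\proof
Fix the rank and $j$. Take all such triples $(\Gamma,q,q')$ as positions, with $e_s=e_\Gamma$, and the satisfiable resolutions $\Delta$ of $\Gamma$ as cases. Looking at a tree which satisfies $\Delta$, we see that the two claims either both lead to an exit, or both move along the same generator $a$. In the first situation the case is final. In the second, it moves to $\Delta_a$ and the two new states. This triple is again a position, since by Lemma~\ref{lemma:move}(iii) any tree satisfying $\Delta_a$ can be used as the $a$-subtree of a tree satisfying $\Delta$. The walk follows both the $q$ and the $q'$, each time with $t\iota_c=\iota_je_c$. Now apply Lemma~\ref{lemma:follow}.
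\endproof

\noindent{\sc Proof of the first assertion of Theorem~\ref{thm:general}:}
The iteration of \Par{} is uniform, so one direction is clear. Suppose that the equation holds in \Par, and let $q$ and $q'$ be as in Lemma~\ref{lemma:chart}. Then $e_{(q,j)}\le\rst{\sem{q'}}$ by Proposition~\ref{prop:halt}, and $e_{(q,j)}e_{(q',j')}=0$ for $j'\ne j$ by Proposition~\ref{prop:empty}. Hence $e_{(q,j)}\le e_{(q',j)}$, and by symmetry they are equal. By Proposition~\ref{prop:agree}, $\sem q$ and $\sem{q'}$ agree on this idempotent. They therefore have the same components, and are equal.
\endproof

\subsection{There is no finite basis}

All the walks in the proof just given were built from the chart alone. So for each equation true in \Par{} there is a number $n$, independent of \X{} and of the interpretation, such that the proof uses [U] only for renamings with $|S|<n$. The second assertion of Theorem~\ref{thm:general} therefore follows from the next proposition. The use of a large prime goes back to Conway's argument for regular expressions \cite{conway}.

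For $f:Z\to Z+Y$, put $f^{(1)}=f$ and $f^{(n+1)}=\<f|\inr\>f^{(n)}$. The equation $(f^{(n)})\dg=f\dg$ holds in \Par.

\begin{proposition}
For each prime $p$ there is an extensive restriction category with an iteration, which satisfies {\rm[U]} whenever $|S|<p$, but in which $(f^{(p)})\dg=f\dg$ fails.
\end{proposition}

\proof
Let $L$ and $R$ be disjoint copies of $\mathbb Z$, with elements $x_L$ and $x_R$; we think of $R$ as lying infinitely far to the right of $L$. The objects are the sets $I\times(L\cup R)$ with $I$ finite. A \emph{modulus} is a positive integer prime to $p$. The maps are the partial functions $f$ which never send an $R$-point to an $L$-point, and for which there is a modulus $M$ such that, for each $i\in I$ and each residue class $C$ modulo $M$, one of the following holds:
\begin{enumerate}[(a)]
\item $f(i,x_L)$ is undefined for all $x\in C$;
\item there is an $R$-point $y$ with $f(i,x_L)=y$ for all $x\in C$, and $f(i,x_R)=y$ for all sufficiently negative $x\in C$;
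\item there are $j$ and $d$ with $f(i,x_L)=(j,(x+d)_L)$ for all $x\in C$, and $f(i,x_R)=(j,(x+d)_R)$ for all sufficiently negative $x\in C$.
\end{enumerate}
These maps include the injections and zero maps, and are closed under composition, copairing, restriction and decision. So they form an extensive restriction category.

Let $f:Z\to Z+Y$. Define $f\dg(z)$ as in \Par, unless the orbit of $z=(i_0,x_L)$ stays among the $L$-points of $Z$ for ever. Call such an orbit \emph{passable} if it contains a point $(i,u_L)$ and later $(i,(u+\delta)_L)$, where $\delta$ is a modulus divisible by $M$. The orbit then repeats with shift $\delta$, so this notion does not depend on the choice of $M$. By (c), the orbits of the points $(i_0,x'_R)$, with $x'\equiv x$ modulo $\delta$ and $x'$ sufficiently negative, all merge. Let $f\dg(z)$ be their common result, if they have one. If the orbit is not passable, let $f\dg(z)$ be undefined. Orbits starting in the same class modulo $M$ are translates of one another while they remain in $L$. It follows that $f\dg$ is again a map, with modulus the product of $M$ and finitely many $\delta$.

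On $R$-points this is the iteration of \Par. Hence to verify an axiom it suffices to check that an orbit which stays in $L$ for ever is passable on one side just when it is on the other. We use a modulus common to all the maps involved. In [I.1] the two sides have the same orbits. In [I.2] they use alternate terms of one sequence, and applying $f$ or $g$ carries a pair of points witnessing passability for one to such a pair for the other. In [I.3], consider an infinite orbit of $\<\inl|1\>f$ in $L$. If it eventually uses only the first copy of $Z$, then a tail of it is the last orbit of the inner loop. Otherwise the orbit of the outer loop is the subsequence reached through the second copy, and this repeats with shift $\delta$ just when the whole orbit does.

In [U], the orbit under $g$ is the image of the orbit under $f$, so if the latter is passable then so is the former. Conversely, let the orbit under $g$ repeat with shift $\delta$. Since $|S|<p$, two of any $p$ successive repetitions lie under the same element of $S$. This gives a shift $n\delta$ for the orbit under $f$ with $0<n<p$, and $n\delta$ is a modulus.

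Finally let $Z=Y=L\cup R$. Let $f$ add $1$ and continue on $L$ and on the negative part of $R$, and exit on the rest of $R$. Then $f\dg$ sends every point of $L$ to $0_R$. On $L$, the orbits of $f^{(p)}$ have only shifts divisible by $p$, so $(f^{(p)})\dg$ is undefined there.
\endproof

In this example $L$ is the complement of the domain of $(f^{(p)})\dg$, but the identity on $L$ is not a map of the category. Lemma~\ref{lemma:invariant} shows why it cannot be one: the loop $f$ never leaves $L$, and yet $f\dg$ is defined there.

\begin{question}
Does Theorem~\ref{thm:boolean} extend to terms with the range operator of \cite{HJM}? Our proof does not, since the set of points which a loop passes through is not in any evident way the range of a term.
\end{question}

\end{document}
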